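\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Dom}{\operatorname{Dom}}

\begin{document}

\title[Degenerate compressible Navier--Stokes equations]{A short proof of well-posedness for the 3-D full compressible Navier--Stokes equations with degenerate viscosities and heat conductivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If the viscosities and the heat conductivity of a polytropic gas are proportional to a positive power of the temperature, the compressible Navier--Stokes equations lose both their time derivatives and their dissipation at vacuum. Duan, Xin and Zhu proved that the 3-D Cauchy problem nevertheless has a unique local regular solution with far field vacuum, whose entropy has three weighted derivatives. We give a short proof of their theorem, under the same hypotheses and with all of its conclusions. The initial density determines a length scale on which the equations for the velocity and the temperature are uniformly parabolic. In Lagrangian coordinates, and in Sobolev spaces adapted to this scale, the solution is the fixed point of a single contraction. Each nonlinear term is estimated by adding the decay indices of its factors, and no artificial dissipation or non-vacuum approximation is needed.
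\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A viscous, heat-conducting polytropic gas filling $\RR^3$ is described by the full compressible Navier--Stokes equations
\begin{equation}\label{cns}
\left\{\begin{aligned}
&\rho_t+\dv(\rho u)=0,\\
&(\rho u)_t+\dv(\rho u\otimes u)+\nabla P=\dv\mathbb{T},\\
&(\rho\mathcal{E})_t+\dv(\rho\mathcal{E}u+Pu)=\dv(\mathbb{T}u)+\dv(\kappa\nabla\theta).
\end{aligned}\right.
\end{equation}
The unknowns are the density $\rho$, the velocity $u$ and the temperature $\theta$. They determine the specific total energy $\mathcal{E}$, the pressure $P$ and the specific entropy $S$ through
\begin{equation}\label{state}
\mathcal{E}=c_v\theta+\tfrac12|u|^2,\qquad P=R\rho\theta=Ae^{S/c_v}\rho^\gamma,\qquad c_v=\frac{R}{\gamma-1},
\end{equation}
with constants $A,R>0$. Kinetic theory \cite{CC} leads to transport coefficients that are powers of $\theta$. Accordingly we take
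\begin{equation}\label{coef}
\mathbb{T}=\theta^\nu Q(\nabla u),\qquad \kappa=\kappa_0\theta^\nu,\qquad Q(\Xi)=\alpha(\Xi+\Xi^\top)+\beta(\tr\Xi)I,
\end{equation}
and we assume throughout that
\begin{equation}\label{par}
\begin{gathered}
\gamma>1,\qquad 0<\delta:=(\gamma-1)\nu<1,\qquad \gamma+\delta\le2,\\
\alpha>0,\qquad 2\alpha+3\beta\ge0,\qquad \kappa_0>0.
\end{gathered}
\end{equation}
For $\rho>0$, the system can be written for $(\rho,u,S)$, with $\theta=AR^{-1}\rho^{\gamma-1}e^{S/c_v}$:
\begin{equation}\label{ent}
\left\{\begin{aligned}
&\rho_t+\dv(\rho u)=0,\\
&\rho(u_t+u\cdot\nabla u)+\nabla P=\dv(\theta^\nu Q(\nabla u)),\\
&\rho\theta(S_t+u\cdot\nabla S)=\theta^\nu Q(\nabla u):\nabla u+\kappa_0\dv(\theta^\nu\nabla\theta).
\end{aligned}\right.
\end{equation}
Our subject is the Cauchy problem with far field vacuum: for a constant $\bar S$,
\begin{equation}\label{data}
(\rho,u,S)|_{t=0}=(\rho_0,u_0,S_0),\qquad (\rho,u,S)(t,x)\to(0,0,\bar S)\ \text{ as }|x|\to\infty.
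\end{equation}

We use the following notation. Function spaces are over $\RR^3$ unless a domain is shown, $|f|_p$ is the $L^p$ norm, and
\begin{gather*}
D^{k,p}=\{f\in L^1_{loc}:\nabla^kf\in L^p\},\qquad D^k=D^{k,2},\qquad D^1_*=L^6\cap D^1,\\
C_TV=C([0,T];V),\qquad L^p_TV=L^p(0,T;V).
\end{gather*}
We write $f\simeq g$ for $C^{-1}g\le f\le Cg$, and $(\nabla u)_{ij}=\partial_ju_i$. The Lam\'e operator is $L=-\alpha\triangle-(\alpha+\beta)\nabla\dv$; note that $\alpha+\beta>0$. Finally,
\[
\phi=\rho^{\gamma-1},\qquad h=\rho^{\delta-1},\qquad l=e^{S/c_v},\qquad \bar l=e^{\bar S/c_v},
\]
and the subscript $0$ on these functions and on $\theta$ denotes initial values.

When the coefficients are constant and the density is bounded below, local solvability of \eqref{cns} is classical \cite{Nash,Tani}. Cho--Kim \cite{CK} allowed vacuum under compatibility conditions, and Huang--Li \cite{HL} and Wen--Zhu \cite{WZ} obtained global solutions under smallness assumptions. These results concern $(\rho,u,\theta)$ and do not control $S$ near the vacuum. Li--Xin showed that $S$ remains bounded if $\rho_0$ decays slowly at infinity \cite{LX1,LX2}, and that this fails in one dimension if it decays rapidly \cite{LX3}.

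For $\nu>0$ the dissipation degenerates as well. Xin--Zhu \cite{XZ} constructed local regular solutions of the isentropic system with $0<\delta<1$, using negative powers of $\rho$ as weights; see \cite{CLZ,CZZ} for global results in one dimension and under spherical symmetry, and \cite{LLY} for exterior domains. Duan--Xin--Zhu treated the full system, first with $\kappa_0=0$ in \cite{DXZ0} and then with $\kappa_0>0$ in \cite{DXZ}. A two-dimensional counterpart is due to Cao--Jiang \cite{CJ}.

The purpose of this paper is to reprove the main theorem of \cite{DXZ}. The only earlier proof that we know is the original one. It works in Eulerian coordinates with an enlarged system for $(\phi,u,l,\nabla h)$. The linearized system is regularized by an artificial dissipation and by a positive lower bound on the density, weighted estimates are derived order by order, and three passages to the limit follow. We replace this scheme by three observations.
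\begin{enumerate}
\item The diffusivity $\theta^\nu/\rho\simeq h$ is unbounded, but $r=h_0^{1/2}$ is Lipschitz. On a ball of radius $\epsilon r(x)$ about $x$, rescaled to a fixed size, the diffusion is therefore uniformly parabolic. This suggests spaces in which each derivative carries one more power of $r$, and the hypotheses of \cite{DXZ} fit these spaces.
\item In Lagrangian coordinates the density is explicit. The weight is then independent of time, and no hyperbolic equation has to be solved.
\item The term $\triangle\rho^{\gamma-1}$, which is the main obstacle in the entropy equation, is absent from the temperature equation. We solve for $\log\theta$ and recover $S$ from \eqref{state}.
\end{enumerate}

The solution class and the theorem below are those of \cite[Definition 1.1 and Theorem 1.1]{DXZ}.

\begin{definition}\label{def}
A distributional solution $(\rho,u,S)$ of \eqref{ent}--\eqref{data} in $[0,T]\times\RR^3$ is called \emph{regular} if $\rho>0$ and
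\begin{enumerate}
\item $\phi\in C_T(D^1_*\cap D^3)$, \ $\nabla h\in C_T(L^\infty\cap D^{1,3}\cap D^2)$,\\
$\nabla h^{3/4}\in C_TD^1_*$, \ $\nabla h^{3/8}\in C_TL^4$;
\item $u\in C_TH^3\cap L^2_TD^4$, \ $h^{1/2}\nabla u\in C_TL^2$, \ $h\nabla^2u\in L^\infty_TH^1\cap L^2_TD^2$;
\item $S-\bar S,\ l-\bar l\in C_T(D^1_*\cap D^3)$, \ $h^{1/4}\nabla l\in L^\infty_TL^2$,\\
$h^{1/2}\nabla^2l\in L^\infty_TH^1$, \ $\theta^{\nu+1}\in L^2_T(D^1\cap D^4)$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{main}
Let \eqref{par} hold. Suppose that $\rho_0>0$, that for some $q\in(3,\infty)$
\begin{equation}\label{hyp1}
\begin{gathered}
\phi_0\in D^1_*\cap D^3,\qquad \nabla h_0\in L^q\cap D^{1,3},\qquad h_0^{1/4}\nabla^3h_0\in L^2,\\
\nabla h_0^{3/4}\in D^1_*,\qquad \nabla h_0^{3/8}\in L^4,\qquad u_0\in H^3,\qquad S_0-\bar S\in D^1_*\cap D^3,
\end{gathered}
\end{equation}
and that the following compatibility conditions hold:
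\begin{equation}\label{hyp2}
\begin{gathered}
h_0^{1/2}\nabla u_0,\quad h_0Lu_0,\quad h_0^{1/2}\nabla(h_0Lu_0)\ \in L^2,\\
h_0^{1/4}\nabla l_0,\quad h_0^{3/4}\triangle l_0,\quad h_0^{3/4}\nabla(h_0^{1/2}\triangle l_0)\ \in L^2.
\end{gathered}
\end{equation}
Then for some $T>0$ the problem \eqref{ent}--\eqref{data} has exactly one regular solution in $[0,T]\times\RR^3$. Its density satisfies
\begin{equation}\label{regrho}
\begin{gathered}
\nabla h\in C_TL^q,\qquad \phi_t\in C_TH^2,\qquad \phi_{tt}\in C_TL^2,\\
\nabla h_t\in C_TH^1,\qquad \nabla h_{tt},\ \nabla\phi_{tt}\in L^2_TL^2,
\end{gathered}
\end{equation}
its velocity satisfies
\begin{equation}\label{regu}
\begin{gathered}
u_t\in C_TH^1,\quad t^{1/2}u_t\in L^\infty_TD^2\cap L^2_TD^3,\quad t^{1/2}u_{tt}\in L^\infty_TL^2\cap L^2_TD^1_*,\\
h^{1/2}\nabla u_t,\ \ t^{1/2}h\nabla^4u,\ \ t^{1/2}h\nabla^2u_t\in L^\infty_TL^2,\\
h\nabla^2u_t,\ \ u_{tt},\ \ t^{1/2}h\nabla^3u_t,\ \ t^{1/2}h^{1/2}\nabla u_{tt}\in L^2_TL^2,
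\end{gathered}
\end{equation}
and its entropy satisfies
\begin{equation}\label{regS}
\begin{gathered}
S_t\in C_TD^1_*\cap L^2_TD^2,\qquad h^{1/4}S_t\in L^\infty_TD^1_*,\qquad h^{1/2}S_t\in L^2_TD^2,\\
h^{1/4}\nabla S,\ \ h^{1/2}\nabla^2S,\ \ h^{1/2}\nabla^3S,\ \ h^{-1/4}S_t\in L^\infty_TL^2,\\
t^{1/2}h^{1/2}\nabla^2S_t,\ \ t^{1/2}h^{-1/4}S_{tt}\in L^\infty_TL^2,\\
h^{-1/4}S_{tt},\ \ t^{1/2}h^{1/4}\nabla S_{tt}\in L^2_TL^2.
\end{gathered}
\end{equation}
In addition:
\begin{enumerate}
\item if $\rho_0\in L^1$, then $\int\rho$, $\int\rho u$ and $\int\rho\mathcal{E}$ are finite and constant in time;
\item $(\rho,u,\theta)$ solves \eqref{cns}--\eqref{coef} classically in $(0,T]\times\RR^3$.
\end{enumerate}
\end{theorem}

\begin{remark}
Uniqueness is proved in the whole class of Definition \ref{def}. The time $T$ depends only on the parameters, on $\bar S$, and on a bound for the norms in \eqref{hyp1}--\eqref{hyp2}. The first condition in \eqref{hyp2} is not used. The proof also gives stronger weights than those stated, for instance $h^2\nabla^4u\in L^2_TL^2$ and $h^{3/2}\nabla^3u,\ h^{5/4}\nabla^3S\in C_TL^2$.
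\end{remark}

\begin{remark}
The individual tools are known, and our contribution is to combine them for this problem. The base weights for $u$ and $S$ are read off from the conditions \eqref{hyp2} found in \cite{DXZ}. Fixed point arguments in Lagrangian coordinates are standard away from vacuum \cite{Nash,Tani,Dan}. Near vacuum these coordinates were used with singular weights in one dimension in \cite{LX1}, and for uniqueness in \cite{DM}. Estimating weighted norms by rescaling is familiar from \cite{Bar}, and the idea of making a degenerate equation uniformly parabolic by a conformal change of metric is developed by Amann \cite{Am}. The contraction follows the maximal regularity scheme of Cl\'ement--Li \cite{CL}, and the time-weighted bounds come from Angenent's parameter trick \cite{Ang}. No theorem of these papers is invoked: we use only the textbook facts stated in the appendix.
\end{remark}

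The paper is arranged as follows. In \S\ref{s2} we introduce the spaces and the Lagrangian problem. In \S\ref{s3} we prove Theorem \ref{main} in four steps:
\begin{enumerate}
\item set up a calculus for the spaces and place the initial data in them;
\item solve the linear problem, and then the nonlinear one by contraction;
\item return to Eulerian coordinates and read off the regularity;
\item prove uniqueness by an energy estimate for the difference of two solutions.
\end{enumerate}

\section{Main strategy}\label{s2}

From now on \eqref{par}, \eqref{hyp1} and \eqref{hyp2} are in force. Up to the end of \S\ref{ss:nl}, constants depend only on the parameters, on $\bar S$, and on a bound for the norms in \eqref{hyp1}--\eqref{hyp2}; in particular they do not depend on $T\le1$. Afterwards they may also depend on the solutions under consideration.

\subsection{The length scale and the weighted spaces}
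Put $r=h_0^{1/2}$. Functions in $D^1_*\cap D^3\subset W^{1,6}$ are bounded and vanish at infinity, so $\rho_0$ and $S_0$ are bounded. Hence $r$ is bounded below, and by \eqref{hyp1} the $H^2$ norms of $\nabla h_0$ on unit balls are uniformly bounded. Thus
\begin{equation}\label{r}
r\ge c>0,\qquad |\nabla r^2|+|\nabla r|\le C,\qquad r\le C(1+|x|).
\end{equation}
Fix $\epsilon>0$ with $\epsilon|\nabla r|_\infty\le\frac12$, let $B=B_\epsilon=\{|z|<\epsilon\}$, and write
\[
f^x(z)=f(x+r(x)z),\qquad z\in B.
\]
For an integer $k\ge0$ and $s\in\RR$, let $\HH^k_s$ and $\UU^k_s$ be the spaces with norms
\begin{equation}\label{norms}
\|f\|^2_{\HH^k_s}=\sum_{j=0}^k\int r^{2(s+j)-3}|\nabla^jf|^2\,dx,\qquad
\|f\|_{\UU^k_s}=\sup_{x\in\RR^3}r(x)^s\|f^x\|_{H^k(B)}.
\end{equation}
We call $s$ the \emph{index}. It measures decay like $r^{-s}$, in a square-integrable sense for $\HH^k_s$ and in a uniform sense for $\UU^k_s$. Differentiation raises the index by one, and multiplication adds indices. Note that $\HH^0_{3/2}=L^2$ and $\HH^k_{3/2}\subset H^k$. The velocity will have index $\frac32$ and the temperature variable index $1$, so we set
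\[
\XX^k=\HH^k_{3/2}(\RR^3;\RR^3)\times\HH^k_1(\RR^3;\RR).
\]

\subsection{A Lagrangian reformulation}
Let $X(t,y)$ be the flow of $u$, and put
\[
v=u\circ X,\quad \Theta=\log\theta\circ X,\quad M=\nabla X-I,\quad G=(I+M)^{-1},\quad J=\det(I+M).
\]
Let $\nabla_G$ and $\dv_G$ be the gradient and divergence formed with $\sum_jG_{ji}\partial_j$ in place of $\partial_i$, so that $\nabla_G(f\circ X)=(\nabla f)\circ X$. The continuity equation says that $\rho\circ X=\rho_0/J$. Divide the second equation in \eqref{ent} by $\rho$ and the third by $\rho\theta$. Since $S=c_v\log\theta-R\log\rho+\text{const}$, the result is
\begin{equation}\label{lag}
\left\{\begin{aligned}
M_t&=\nabla v,\\
v_t&=K\big(\dv_GQ(\nabla_Gv)+\nu Q(\nabla_Gv)\nabla_G\Theta\big)\\
&\qquad-Re^\Theta\nabla_G(\Theta+\log\rho_0-\log J),\\
c_v\Theta_t&=\kappa_0K\big(\dv_G\nabla_G\Theta+(\nu+1)|\nabla_G\Theta|^2\big)\\
&\qquad+Ke^{-\Theta}Q(\nabla_Gv):\nabla_Gv-R\dv_Gv,\\
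(M,v&,\Theta)|_{t=0}=(0,u_0,\Theta_0),
\end{aligned}\right.
\end{equation}
where $\Theta_0=\log\theta_0$, and $K=Je^{\nu\Theta}/\rho_0$ is the diffusivity.

It is natural to seek $\Theta-\Theta_0$ in $L^2_T\HH^4_1$, but $\Theta_0$ has only three derivatives. We subtract instead a smoothed version $\Theta^\sharp$ of $\Theta_0$, obtained from one elliptic equation. The result for \eqref{lag} is as follows.

\begin{theorem}\label{thlag}
There are a time $T\in(0,1]$, a function $\Theta^\sharp(y)$ with $\nabla\Theta^\sharp\in\UU^2_2$ and $\nabla^2\Theta^\sharp\in\HH^2_3$, and a solution of \eqref{lag} on $[0,T]$ with
\[
|M|\le\tfrac12,\qquad M\in C_T\HH^3_{5/2},\qquad G\in C_T\UU^3_0,
\]
such that $U=(v,\Theta-\Theta^\sharp)$ satisfies
\begin{equation}\label{regU}
\begin{aligned}
&U\in C_T\XX^3\cap L^2_T\XX^4\cap C((0,T];\XX^4),&&t^{1/2}U\in L^\infty_T\XX^4,\\
&U_t\in C_T\XX^1\cap L^2_T\XX^2\cap C((0,T];\XX^2),&&t^{1/2}U_t\in L^\infty_T\XX^2\cap L^2_T\XX^3,\\
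&U_{tt}\in L^2_T\XX^0,&&t^{1/2}U_{tt}\in L^\infty_T\XX^0\cap L^2_T\XX^1.
\end{aligned}
\end{equation}
\end{theorem}

\subsection{Why the estimates close}
At $t=0$ the principal part of \eqref{lag} is, up to lower order terms, a self-adjoint operator $\Lambda$ whose powers define the scale $\XX^k$. The linear theory is thus an exercise in the spectral theorem. For the nonlinear terms one has only to check that the indices add up to at least $\frac32$ in the velocity equation and at least $1$ in the temperature equation. The condition $\gamma+\delta\le2$ enters once, in the viscous heating: it gives $Ke^{-\Theta}$ the index $-4$, while $\nabla v$ has index $\frac52$, and $-4+\frac52+\frac52=1$.

\section{Local-in-time well-posedness with far field vacuum}\label{s3}

\subsection{The weighted calculus and the initial data}

\begin{lemma}\label{calc}
The following hold, with the corresponding norm estimates.
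\begin{enumerate}
\item[(i)] The spaces $\HH^k_s\subset\UU^k_s$ decrease as $k$ or $s$ increases, and $C_c^\infty$ is dense in $\HH^k_s$. One has $f\in\HH^{k+1}_s$ if and only if $f\in\HH^0_s$ and $\nabla f\in\HH^k_{s+1}$. The same is true of the spaces $\UU$.
\item[(ii)] If $f\in\UU^2_s$ then $r^sf\in L^\infty$, and if $r^sf\in L^\infty$ then $f\in\UU^0_s$. If $f\in\HH^1_s$ then $r^{s-1/2}f\in L^6$.
\item[(iii)] Let $m\ge2$ and $0\le k\le m$. If $f\in\UU^m_s$ and $g\in\UU^k_{s'}$, then $fg\in\UU^k_{s+s'}$. If in addition $f\in\HH^m_s$ or $g\in\HH^k_{s'}$, then $fg\in\HH^k_{s+s'}$. In particular $\UU^2_0$ and $\UU^3_0$ are Banach algebras with unit.
\item[(iv)] If $0<f\le Cr^{-s}$ and $\nabla\log f\in\UU^2_1$, then $f\in\UU^3_s$.
\item[(v)] Let $\mathcal{L}$ be $L$ or $\triangle$. If $f\in\HH^0_s$ and $\mathcal{L}f\in\HH^k_{s+2}$, then $f\in\HH^{k+2}_s$.
\end{enumerate}
\end{lemma}

\begin{proof}
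For $0<\epsilon'\le\epsilon$,
\[
\|f^x\|^2_{H^k(B_{\epsilon'})}=\sum_{j\le k}r(x)^{2j-3}\int_{|y-x|<\epsilon'r(x)}|\nabla^jf(y)|^2\,dy,
\]
and $\frac12\le r(y)/r(x)\le\frac32$ on the domain of integration. This gives $\HH^k_s\subset\UU^k_s$. For fixed $y$, the set of $x$ with $|y-x|<\epsilon'r(x)$ lies between the balls about $y$ of radii $\frac23\epsilon'r(y)$ and $2\epsilon'r(y)$. By Fubini's theorem,
\begin{equation}\label{loc}
\|f\|^2_{\HH^k_s}\simeq\int r(x)^{2s-3}\|f^x\|^2_{H^k(B_{\epsilon'})}\,dx.
\end{equation}
Let $\chi_n=\chi(\cdot/n)$, where $\chi\in C_c^\infty$ equals $1$ near the origin. By \eqref{r}, $r^j|\nabla^j\chi_n|\le C$, so density follows by truncation and mollification. The rest of (i) is immediate from \eqref{norms}.

For (ii), use $H^2(B)\subset L^\infty(B)\subset L^2(B)$, and apply Sobolev's inequality to $r^{s-1/2}f$ with $f\in C_c^\infty$. For (iii), apply Lemma \ref{A1} to $f^xg^x$ and use \eqref{loc}. In (iv), the function $g=\log f^x-\log f(x)$ vanishes at $z=0$ and its gradient is bounded in $H^2(B)$, uniformly in $x$. So $g$, and hence $e^g=f^x/f(x)$, is bounded in $H^3(B)$. For (v), Lemma \ref{A2} gives
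\[
\|f^x\|_{H^{k+2}(B_{\epsilon/2})}\le C\big(\|f^x\|_{L^2(B)}+r(x)^2\|(\mathcal{L}f)^x\|_{H^k(B)}\big).
\]
Square this, multiply by $r(x)^{2s-3}$, integrate, and use \eqref{loc}.
\end{proof}

Parts (i)--(iii) will mostly be used without comment. Set
\[
b=\nabla\log\rho_0,\qquad K_0=\theta_0^\nu/\rho_0\simeq r^2,
\]
and note that $\nabla\Theta_0=(\gamma-1)b+\nabla S_0/c_v$.

\begin{lemma}\label{init}
The initial data satisfy
\begin{gather}
u_0\in\HH^3_{3/2},\qquad\nabla S_0\in\HH^2_2,\label{i1}\\
b\in\UU^2_2,\qquad\nabla b\in\HH^1_3,\qquad b\otimes b\in\HH^2_3,\qquad\theta_0b\in\HH^2_{3/2},\label{i2}\\
\theta_0\in\UU^3_0,\qquad K_0\in\UU^3_{-2},\qquad K_0^{-1}\in\UU^3_2,\qquad K_0/\theta_0\in\UU^3_{-4}.\label{i3}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{hyp2} and \eqref{r}, the functions $r^2Lu_0$, $r^3\nabla Lu_0$, $r^{1/2}\nabla l_0$ and $r^{5/2}\nabla\triangle l_0$ lie in $L^2$. That is, $Lu_0\in\HH^1_{7/2}$, $\nabla l_0\in\HH^0_2$ and $\triangle\nabla l_0\in\HH^0_4$. Lemma \ref{calc}(v) gives $u_0\in\HH^3_{3/2}$ and $\nabla l_0\in\HH^2_2$. Since $l_0\simeq1$, we have $l_0\in\UU^3_0$, and $l_0^{-1}\in\UU^3_0$ by Lemma \ref{A1}. Hence $\nabla S_0=c_vl_0^{-1}\nabla l_0\in\HH^2_2$.

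Next we use $\nabla\rho_0^p=p\rho_0^pb$ and $\nabla^2\rho_0^p=p\rho_0^p(\nabla b+p\,b\otimes b)$. In turn:
\begin{itemize}
\item $\nabla h_0\in L^\infty$ gives $|b|\le Cr^{-2}$;
\item $\nabla h_0^{3/8}\in L^4$ gives $r^{3/2}|b|^2\in L^2$, that is, $b\otimes b\in\HH^0_3$;
\item $\nabla^2h_0^{3/4}\in L^2$ then gives $\nabla b\in\HH^0_3$;
\item $h_0^{1/4}\nabla^3h_0=(\delta-1)r^{5/2}\big(\nabla^2b+O(|b||\nabla b|+|b|^3)\big)\in L^2$ then gives $\nabla^2b\in\HH^0_4$.
\end{itemize}
Thus $\nabla b\in\HH^1_3$ and $b\in\UU^2_2$. Consequently $\nabla(b\otimes b)\in\HH^1_5$, and so $b\otimes b\in\HH^2_3$.

By Lemma \ref{calc}(iv), any product of powers of $\rho_0$ and $\theta_0$ that is $O(r^{-s})$ now belongs to $\UU^3_s$. This proves \eqref{i3}; for its last entry,
\[
K_0/\theta_0\simeq\rho_0^{\delta-\gamma}=\rho_0^{2-\gamma-\delta}r^4\le Cr^4,
\]
because $\gamma+\delta\le2$. Finally, $|\theta_0b|\simeq|\nabla\phi_0|\in L^2$ and $\nabla(\theta_0b)=\theta_0(\nabla b+b\otimes\nabla\Theta_0)\in\HH^1_3$. Hence $\theta_0b\in\HH^2_{3/2}$.
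\end{proof}

\subsection{The linear problem}
Let $L_1=L$ and $L_2=-\kappa_0c_v^{-1}\triangle$.

\begin{lemma}\label{op}
There is a self-adjoint operator $\Lambda=\operatorname{diag}(\Lambda_1,\Lambda_2)\ge1$ on $\XX^0$ of the form $\Lambda_i=K_0L_i+\Gamma_i$, where $\Gamma=\operatorname{diag}(\Gamma_1,\Gamma_2)$ is bounded from $\XX^{k+1}$ to $\XX^k$ for $k=0,1,2$, such that
\[
\Dom(\Lambda^{k/2})=\XX^k\quad\text{with equivalent norms},\qquad 0\le k\le4.
\]
\end{lemma}

\begin{proof}
The symmetric forms
\begin{align*}
\mathfrak{a}_1(f,g)&=\int\big(K_0(\alpha\nabla f:\nabla g+(\alpha+\beta)\dv f\dv g)+f\cdot g\big),\\
\mathfrak{a}_2(f,g)&=\int r^{-1}\big(\kappa_0c_v^{-1}K_0\nabla f\cdot\nabla g+fg\big)
\end{align*}
are equivalent inner products on $\HH^1_{3/2}$ and $\HH^1_1$. Let $\Lambda_1$ and $\Lambda_2$ be the associated operators on $\HH^0_{3/2}$ and $\HH^0_1$ (Lemma \ref{A3}), so that $\Dom(\Lambda^{1/2})=\XX^1$. Integration by parts shows that $\Lambda_i=K_0L_i+\Gamma_i$, where $\Gamma_if-f$ is a linear combination of products of $\nabla f$ with $\nabla K_0$ or $K_0b$. Both of these lie in $\UU^2_{-1}$, which gives the bound on $\Gamma$. Since $C_c^\infty$ is dense, $\Dom(\Lambda)$ consists of those $f\in\XX^1$ for which this differential expression lies in $\XX^0$.

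Clearly $\Lambda$ maps $\XX^{k+2}$ into $\XX^k$ for $k=0,1,2$. Conversely, if $f\in\XX^{k+1}$ and $\Lambda f\in\XX^k$, then $L_if_i=K_0^{-1}(\Lambda_if_i-\Gamma_if_i)$ and Lemma \ref{calc}(v) give $f\in\XX^{k+2}$. By induction, $\Lambda:\XX^{k+2}\to\XX^k$ is an isomorphism for $k=0,1,2$, and the lemma follows.
\end{proof}

Let $\EE=C_T\XX^3\cap L^2_T\XX^4\cap H^1(0,T;\XX^2)$, with the norm
\[
\|U\|_\EE=\|U\|_{C_T\XX^3}+\|U\|_{L^2_T\XX^4}+\|U_t\|_{L^2_T\XX^2}.
\]
Apply Lemma \ref{A3} to $\Lambda U$. It shows that the problem $U_t+\Lambda U=F$, with $U(0)\in\XX^3$ prescribed and $F\in L^2_T\XX^2$, has a unique solution in $\EE$, and that
\begin{equation}\label{mr}
\|U\|_\EE\le C_0\big(\|U(0)\|_{\XX^3}+\|F\|_{L^2_T\XX^2}\big),
\end{equation}
with $C_0\ge1$ independent of $T$.

We can now smooth the initial temperature. Lemma \ref{init} gives $\nabla^2\Theta_0\in\HH^1_3$, so $K_0L_2\Theta_0\in\HH^1_1$. Define
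\[
w_0=\Lambda_2^{-1}(K_0L_2\Theta_0)\in\HH^3_1,\qquad\Theta^\sharp=\Theta_0-w_0.
\]
Then $K_0L_2\Theta^\sharp=\Gamma_2w_0\in\HH^2_1$, and therefore $\triangle\nabla^2\Theta^\sharp\in\HH^0_5$. Applying Lemma \ref{calc}(v) to $\nabla^2\Theta^\sharp\in\HH^0_3$, we obtain
\begin{equation}\label{sharp}
\nabla^2\Theta^\sharp\in\HH^2_3,\qquad\nabla\Theta^\sharp-(\gamma-1)b\in\HH^2_2.
\end{equation}

\subsection{The nonlinear problem}\label{ss:nl}
Write $\Theta=\Theta^\sharp+w$ and
\[
U=(v,w),\quad Z=(M,U),\quad U_0=(u_0,w_0),\quad Z_0=(0,U_0),\quad\ZZ^k=\HH^k_{5/2}\times\XX^k.
\]
Fix $\epsilon_0>0$ so small that, whenever $\|M\|_{\HH^3_{5/2}}\le\epsilon_0$, the matrix $M$ has operator norm at most $\frac12$ both pointwise and as a multiplier on $\UU^3_0$. Put $N=C_0\|U_0\|_{\XX^3}+1$ and
\[
\mathcal{O}=\{Z\in\ZZ^3:\ \|M\|_{\HH^3_{5/2}}\le\epsilon_0,\ \|U\|_{\XX^3}\le N\}.
\]
The next lemma contains all the nonlinear estimates needed for existence.

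\begin{lemma}\label{nl}
For $Z\in\mathcal{O}$, the equations for $v$ and $\Theta$ in \eqref{lag} take the form
\begin{equation}\label{abs}
U_t+\Lambda U=\mathcal{R}(Z):=\mathcal{A}(Z)U+\mathcal{F}(Z),
\end{equation}
where $\mathcal{A}(Z)$ is linear, $\mathcal{A}(Z_0)=0$ and $\|\mathcal{F}(Z)\|_{\XX^2}\le C$. For $Z,Z'\in\mathcal{O}$,
\begin{align}
\|(\mathcal{A}(Z)-\mathcal{A}(Z'))V\|_{\XX^k}&\le C\|Z-Z'\|_{\ZZ^2}\|V\|_{\XX^{k+2}},&&k=0,1,2,\label{lipA}\\
\|\mathcal{F}(Z)-\mathcal{F}(Z')\|_{\XX^k}&\le C\|Z-Z'\|_{\ZZ^{k+1}},&&k=1,2.\label{lipF}
\end{align}
\end{lemma}

\begin{proof}
By a \emph{coefficient} we mean a polynomial $\Phi(Z)$ in the entries of $M$ and $G$ and in exponentials $e^{a(w-w_0)}$, $a\in\RR$. The Neumann and exponential series show that coefficients are bounded in $\UU^3_0$ on $\mathcal{O}$. The identities $G-G'=-G(M-M')G'$ and $e^f-e^{f'}=(f-f')\int_0^1e^{f'+\lambda(f-f')}d\lambda$ give
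\begin{equation}\label{lipPhi}
\|\Phi(Z)-\Phi(Z')\|_{\UU^k_0}\le C\|Z-Z'\|_{\ZZ^k},\qquad k=2,3.
\end{equation}

Expand \eqref{lag} using
\begin{gather*}
e^\Theta=\theta_0e^{w-w_0},\qquad K=K_0Je^{\nu(w-w_0)},\\
\partial_jG=-G(\partial_jM)G,\qquad\partial_j\log J=\tr(G\partial_jM).
\end{gather*}
The principal terms have the form $K_0\Phi(Z)\nabla^2v$ in the equation for $v$, and $K_0\Phi(Z)\nabla^2w$ in the equation for $w$. For $Z=Z_0$ they add up to $-K_0L_1v$ and $-K_0L_2w$. Let $\mathcal{A}(Z)U$ consist of these terms with $\Phi(Z)-\Phi(Z_0)$ in place of $\Phi(Z)$. Then \eqref{lipA} follows from \eqref{lipPhi} and $K_0\in\UU^3_{-2}$.

What remains, $\mathcal{F}(Z)$, is $\Gamma U$ plus a sum of coefficients times the monomials in the table below. On $\mathcal{O}$ we have bounds for
\[
\nabla M\in\HH^2_{7/2},\qquad\nabla v\in\HH^2_{5/2},\qquad\nabla\Theta-(\gamma-1)b\in\HH^2_2.
\]
By \eqref{i2}, the last one yields bounds for
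\[
\nabla\Theta\in\UU^2_2,\qquad\nabla\Theta\otimes\nabla\Theta\in\HH^2_3,\qquad\theta_0\nabla\Theta\in\HH^2_{3/2}.
\]
With \eqref{i2}, \eqref{i3} and \eqref{sharp}, each monomial is therefore bounded in $\HH^2_s$ for the index $s$ shown.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|l||l|l}
\text{equation for }v&s&\text{equation for }w&s\\ \hline
K_0\nabla M\,\nabla v&-2+\frac72+\frac52&K_0\nabla M\,\nabla\Theta&-2+\frac72+2\\
K_0\nabla\Theta\,\nabla v&-2+2+\frac52&\nabla v&\frac52\\
\theta_0\nabla M&\frac72&K_0\nabla^2\Theta^\sharp,\ \ K_0\nabla\Theta\,\nabla\Theta&-2+3\\
\theta_0b,\ \ \theta_0\nabla\Theta&\frac32&K_0\theta_0^{-1}\nabla v\,\nabla v&-4+\frac52+\frac52
\end{array}
\]
The indices are at least $\frac32$ on the left and at least $1$ on the right. Hence $\|\mathcal{F}(Z)\|_{\XX^2}\le C$.

In $\mathcal{F}(Z)-\mathcal{F}(Z')$, differences of coefficients are handled by \eqref{lipPhi}. A difference of monomials is a sum of products in which one factor is replaced by
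\[
\nabla(M-M')\in\HH^k_{7/2},\qquad\nabla(v-v')\in\HH^k_{5/2}\qquad\text{or}\qquad\nabla(w-w')\in\HH^k_2,
\]
with norm at most $C\|Z-Z'\|_{\ZZ^{k+1}}$. The other factors are bounded in spaces $\UU^2_s$. The indices add up as in the table, except that they add up to $2$ for $\theta_0\nabla\Theta$ and $K_0\nabla\Theta\,\nabla\Theta$. This proves \eqref{lipF}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thlag}]
\textbf{Step 1: Contraction.} Let $T\le1$. Call a path $Z=(M,U):[0,T]\to\mathcal{O}$ admissible if $Z(0)=Z_0$ and
\[
\|Z\|_*:=\|U\|_\EE+\|M_t\|_{L^2_T\HH^3_{5/2}}\le4N.
\]
For admissible paths $Z,Z'$, integration in time gives
\begin{gather*}
\|Z-Z_0\|_{C_T\ZZ^2}\le CT^{1/2},\qquad\|Z-Z'\|_{C_T\ZZ^2}\le CT^{1/2}\|Z-Z'\|_*,\\
\|Z-Z'\|_{C_T\ZZ^3}\le C\|Z-Z'\|_*.
\end{gather*}
By Lemma \ref{nl}, it follows that
\begin{equation}\label{small}
\|\mathcal{R}(Z)\|_{L^2_T\XX^2}\le CT^{1/2},\qquad\|\mathcal{R}(Z)-\mathcal{R}(Z')\|_{L^2_T\XX^2}\le CT^{1/2}\|Z-Z'\|_*.
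\end{equation}
The closed set $\mathcal{B}=\{U\in\EE:U(0)=U_0,\ \|U\|_\EE\le N\}$ contains $e^{-t\Lambda}U_0$. For $U\in\mathcal{B}$ put $M=\int_0^t\nabla v$. If $T^{1/2}N\le\epsilon_0$, then $Z=(M,U)$ is admissible, with $\|Z\|_*\le2N$. Let $\Psi(U)\in\EE$ solve
\[
\partial_t\Psi(U)+\Lambda\Psi(U)=\mathcal{R}(Z),\qquad\Psi(U)(0)=U_0.
\]
By \eqref{mr} and \eqref{small}, $\Psi$ is a contraction of $\mathcal{B}$ into itself when $T$ is small. Its fixed point $U$ solves \eqref{lag}, and the assertions on $M$ and $G$ hold.

\textbf{Step 2: Dilation of time.} For $\lambda\in[\frac12,1)$, the path $Z^\lambda(t)=Z(\lambda t)$ is admissible, and
\[
\partial_tU^\lambda+\Lambda U^\lambda=\mathcal{R}(Z^\lambda)-(1-\lambda)U_t(\lambda t),\qquad\partial_tM^\lambda=\nabla v^\lambda-(1-\lambda)\nabla v^\lambda.
\]
Subtract the equations for $Z$. Then \eqref{mr} and \eqref{small} give
\[
\|Z^\lambda-Z\|_*\le CT^{1/2}\|Z^\lambda-Z\|_*+C(1-\lambda).
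\]
With $T$ fixed small enough, $(U-U^\lambda)/(1-\lambda)$ is thus bounded in $L^2_T\XX^4$. As $\lambda\to1$ it converges to $tU_t$ in the sense of distributions. Hence
\begin{equation}\label{tUt}
tU_t\in L^2_T\XX^4.
\end{equation}

\textbf{Step 3: Proof of \eqref{regU}.} By \eqref{tUt}, $U$ is locally absolutely continuous on $(0,T]$ with values in $\XX^4$, and
\[
\frac{d}{dt}\big(t\|U\|^2_{\XX^4}\big)=\|U\|^2_{\XX^4}+2(tU_t,U)_{\XX^4}\in L^1(0,T).
\]
This proves the first line of \eqref{regU}. The identity $U_t=(\mathcal{A}(Z)-\Lambda)U+\mathcal{F}(Z)$ and Lemma \ref{nl} then give
\[
U_t\in C_T\XX^1\cap C((0,T];\XX^2),\qquad t^{1/2}U_t\in L^\infty_T\XX^2.
\]
Interpolating between powers of $\Lambda$, we also have $t\|U_t\|^2_{\XX^3}\le C\|U_t\|_{\XX^2}\|tU_t\|_{\XX^4}\in L^1(0,T)$. This completes the second line.

For $k=0,1$, the same identity and \eqref{lipA}--\eqref{lipF} give
\[
\|U_t(t)-U_t(t')\|_{\XX^k}\le C\big(\|U(t)-U(t')\|_{\XX^{k+2}}+\|M(t)-M(t')\|_{\HH^2_{5/2}}\big).
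\]
Since $M_t=\nabla v$ is bounded in $\HH^2_{5/2}$, we conclude that $\|U_{tt}\|_{\XX^k}\le C(1+\|U_t\|_{\XX^{k+2}})$ for almost every $t$. So the third line of \eqref{regU} follows from the second.
\end{proof}

\subsection{Return to Eulerian coordinates}
For the solution just constructed, let $X(t,y)=y+\int_0^tv$. Since $\nabla X=I+M$ with $|M|\le\frac12$, each $X(t,\cdot)$ is a $C^1$ diffeomorphism of $\RR^3$, and $J\simeq1$. Since $|X-y|\le C$, \eqref{r} gives $r\circ X\simeq r$. Define
\[
u=v\circ X^{-1},\qquad\sigma=(\log\rho_0-\log J)\circ X^{-1},\qquad\tau=\Theta\circ X^{-1},
\]
put $\rho=e^\sigma$ and $\theta=e^\tau$, and let $S$ be given by \eqref{state}. By the chain rule and $J_t=J\dv_Gv$, the triple $(\rho,u,S)$ solves \eqref{ent} almost everywhere and takes the prescribed initial values. We write $\sigma_0=\log\rho_0$ and $\tau_0=\Theta_0$.

\begin{lemma}\label{eul}
This solution satisfies
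\begin{gather}
u\in C_T\HH^3_{3/2}\cap L^2_T\HH^4_{3/2},\qquad t^{1/2}u\in L^\infty_T\HH^4_{3/2},\qquad t^{1/2}u_t\in L^2_T\HH^3_{3/2},\label{e1}\\
\sigma-\sigma_0,\ \tau-\tau_0,\ S-S_0\in C_T\HH^3_1,\qquad\nabla^2\tau\in L^2_T\HH^2_3,\label{e2}\\
\sigma_t\in C_T\HH^2_{5/2},\qquad\sigma_{tt}\in C_T\HH^0_{5/2}\cap L^2_T\HH^1_{5/2}.\label{e3}
\end{gather}
For $(f,s)=(u,\frac32)$, $(\tau,1)$ and $(S,1)$,
\begin{equation}\label{e4}
\begin{aligned}
&f_t\in C_T\HH^1_s\cap L^2_T\HH^2_s,&&t^{1/2}f_t\in L^\infty_T\HH^2_s,\\
&f_{tt}\in L^2_T\HH^0_s,&&t^{1/2}f_{tt}\in L^\infty_T\HH^0_s\cap L^2_T\HH^1_s.
\end{aligned}
\end{equation}
Moreover $\rho,u,\theta$ are $C^1$, and $\nabla^2u,\nabla^2\theta$ are continuous, in $(0,T]\times\RR^3$.
\end{lemma}

\begin{proof}
The operators $f\mapsto f\circ X(t)^{-1}$ are uniformly bounded on $\HH^0_s$. They are strongly continuous in $t$, by density of $C_c^\infty$. Furthermore $\nabla^j(f\circ X^{-1})=(\nabla_G^jf)\circ X^{-1}$, and $G\in C_T\UU^3_0$. Hence, for $k\le4$, composition with $X^{-1}$ preserves integrability and continuity in time with values in $\HH^k_s$. Denote $\partial_t+u\cdot\nabla$ by a dot. Then $u$ has the regularity of $v$, while $(\dot u,\dot\tau)=U_t\circ X^{-1}$ and $(\ddot u,\ddot\tau)=U_{tt}\circ X^{-1}$ have the regularity stated for $U_t$ and $U_{tt}$ in \eqref{regU}.

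Next, $\nabla\sigma\circ X=G^\top(b-\nabla\log J)$ and $\nabla\tau\circ X=G^\top(\nabla\Theta^\sharp+\nabla w)$. Recall \eqref{i2} and \eqref{sharp}, and note that $\nabla G,\nabla\log J\in C_T\HH^2_{7/2}$. We obtain
\begin{gather*}
|\nabla\sigma|+|\nabla\tau|\le Cr^{-2},\qquad\nabla^2\sigma,\ \nabla^2\tau\in C_T\HH^1_3,\\
\nabla^2\tau\in L^2_T\HH^2_3\cap C((0,T];\HH^2_3).
\end{gather*}
In particular $\nabla\sigma$ and $\nabla\tau$ are bounded in $\UU^2_2$. Therefore
\[
\sigma_t=-\dv u-u\cdot\nabla\sigma\qquad\text{and}\qquad\tau_t=\dot\tau-u\cdot\nabla\tau
\]
are bounded in $\HH^1_1$, so that $\sigma-\sigma_0,\ \tau-\tau_0\in C_T\HH^1_1$. Together with the continuity of the second derivatives and $S-S_0=c_v(\tau-\tau_0)-R(\sigma-\sigma_0)$, this proves \eqref{e2}.

For $f=u,\sigma,\tau$ we now have $\nabla f\in C_T\UU^2_2$, and so $u\cdot\nabla f\in C_T\HH^2_{7/2}$. Also $u\cdot\nabla u\in L^2_T\HH^3_4$. Since $f_t=\dot f-u\cdot\nabla f$, this gives \eqref{e1}, the first part of \eqref{e3}, and the first line of \eqref{e4} for $u$ and $\tau$. For the second time derivatives, use
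\begin{align*}
f_{tt}&=\ddot f-u\cdot\nabla(\dot f+f_t)-u_t\cdot\nabla f\qquad(f=u,\tau),\\
\sigma_{tt}&=-\dv u_t-u\cdot\nabla\sigma_t-u_t\cdot\nabla\sigma.
\end{align*}
Every term on the right other than $\ddot f$ lies in $C_T\HH^0_{5/2}\cap L^2_T\HH^1_{5/2}$. This proves \eqref{e3}, and \eqref{e4} for $u$ and $\tau$. The case of $S$ follows from $S_t=c_v\tau_t-R\sigma_t$.

Finally, $\sigma_t,u_t,\tau_t,\nabla\sigma,\nabla^2u$ and $\nabla^2\tau$ are continuous on $(0,T]$ with values in $H^2_{loc}$. The last assertion follows by Sobolev embedding.
\end{proof}

\subsection{Uniqueness}
Definition \ref{def} has weaker weights than Lemma \ref{eul}, so uniqueness does not follow from the contraction. We prove it directly.

\begin{lemma}\label{uniq}
Two regular solutions in $[0,T]\times\RR^3$ with the data $(\rho_0,u_0,S_0)$ coincide.
\end{lemma}

\begin{proof}
\textbf{Step 1: Pointwise bounds.} Let $(\rho,u,S)$ be any regular solution. The equations show that $\rho\in C^1$ and $u_t,l_t\in L^\infty_TL^2_{loc}$, so \eqref{ent} holds almost everywhere. Since $u\in C_TH^3$, its flow $X$ is $C^1$, with $X-y$, $M$ and $G$ bounded, $J\simeq1$ and $\rho\circ X=\rho_0/J$. It follows that $r\circ X\simeq r$ and $h\simeq r^2$.

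Definition \ref{def} therefore gives $\nabla u\in L^\infty_T\HH^1_{5/2}$ and $\nabla l\in L^\infty_T\HH^1_{3/2}$. By Lemma \ref{calc}(ii), $r^2\nabla u$ and $r\nabla l$ are bounded in $L^6$. So are $r^2\nabla^2u$ and $r\nabla^2l$, because $h\nabla^2u$ and $h^{1/2}\nabla^2l$ are bounded in $H^1$. Hence $r^2\nabla u$ and $r\nabla l$ are bounded in $W^{1,6}\subset L^\infty$. Since $S$ and $\nabla h$ are bounded, the functions $v=u\circ X$ and $\vartheta=(\theta\circ X)/\theta_0$ satisfy
\begin{equation}\label{pt}
\vartheta\simeq1,\qquad|v|+r^2|\nabla v|+r|\nabla\vartheta|\le C.
\end{equation}

\textbf{Step 2: The difference of two solutions.} By Piola's identity, the equations for $v$ and $\vartheta$ have the divergence form
\[
v_t=\rho_0^{-1}\dv(\rho_0\Sigma),\qquad c_v\vartheta_t=(\rho_0\theta_0)^{-1}\dv(\rho_0\theta_0\,\mathbf{j})+f,
\]
where $K=K_0J\vartheta^\nu$ and
\begin{gather*}
\Sigma=\big(KQ(\nabla_Gv)-R\theta_0\vartheta I\big)G^\top,\qquad\mathbf{j}=\kappa_0KGG^\top(\nabla\vartheta+\vartheta\nabla\Theta_0),\\
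f=K\theta_0^{-1}Q(\nabla_Gv):\nabla_Gv-R\vartheta\dv_Gv.
\end{gather*}
Take two solutions, each in its own Lagrangian coordinates, and label them $1$ and $2$. In this proof a bar denotes their difference, and $d=|\bar M|+|\bar\vartheta|$. From \eqref{pt}, $K_0\simeq r^2$ and $K_0/\theta_0\le Cr^4$ we get
\begin{equation}\label{diff}
\begin{gathered}
\bar\Sigma=K_1Q(\nabla_{G_1}\bar v)G_1^\top+O(d),\qquad\bar{\mathbf{j}}=\kappa_0K_1G_1G_1^\top\nabla\bar\vartheta+O(rd),\\
\bar f=O(r^2|\nabla\bar v|+d),\qquad\bar M_t=\nabla\bar v.
\end{gathered}
\end{equation}
Let $\omega=(1+|y|^2)^{-3}$, and set
\[
\mathcal{Y}=\int\omega\big(|\bar v|^2+c_vr^{-2}\bar\vartheta^2+r^{-2}|\bar M|^2\big),\qquad\mathcal{D}=\int\omega\big(r^2|\nabla\bar v|^2+|\nabla\bar\vartheta|^2\big).
\]
The gradients of $\log\omega$, $\log r$, $\log\rho_0$ and $\log\theta_0$ are all $O(r^{-1})$. Testing the difference equations with $\omega\bar v$ and $\omega r^{-2}\bar\vartheta$ therefore gives
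\begin{align*}
\frac12\frac{d}{dt}\int\omega|\bar v|^2+\int\omega\,\bar\Sigma:\nabla\bar v&\le C\int\omega r^{-1}|\bar\Sigma||\bar v|,\\
\frac{c_v}2\frac{d}{dt}\int\omega r^{-2}\bar\vartheta^2+\int\omega r^{-2}\,\bar{\mathbf{j}}\cdot\nabla\bar\vartheta&\le C\int\omega r^{-2}\big(r^{-1}|\bar{\mathbf{j}}|+|\bar f|\big)|\bar\vartheta|.
\end{align*}
By \eqref{pt} all the integrands are $O(\omega)$, so the testing is justified by inserting $\chi_n$ and letting $n\to\infty$. Substituting \eqref{diff}, we find
\begin{equation}\label{en}
\frac12\mathcal{Y}'+\int\omega K_1Q(\nabla_{G_1}\bar v):\nabla_{G_1}\bar v+c\int\omega|\nabla\bar\vartheta|^2\le C\big(\mathcal{Y}+\mathcal{Y}^{1/2}\mathcal{D}^{1/2}\big).
\end{equation}

\textbf{Step 3: Coercivity.} By \eqref{par}, the quadratic form $Q(\Xi):\Xi$ is nonnegative. Let $z=\bar v\circ X_1^{-1}$ and $\zeta=\omega^{1/2}r$, so that $|\nabla\zeta|\le C\omega^{1/2}$ and $\zeta z\in H^1$. After a change of variables, the viscous integral in \eqref{en} is at least $c\int\zeta^2Q(\nabla z):\nabla z$. Integration by parts gives
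\[
\alpha|\nabla(\zeta z)|_2^2\le\int Q(\nabla(\zeta z)):\nabla(\zeta z)\le2\int\zeta^2Q(\nabla z):\nabla z+C\int\omega|z|^2.
\]
Hence the viscous integral is at least $c\int\omega r^2|\nabla\bar v|^2-C\mathcal{Y}$. Now \eqref{en} and Young's inequality give $\mathcal{Y}'\le C\mathcal{Y}$. Since $\mathcal{Y}(0)=0$, the two solutions have the same $v$, $\vartheta$ and flow, and so they coincide.
\end{proof}

\subsection{The proof of Theorem \ref{main}}
Uniqueness is Lemma \ref{uniq}, and assertion (2) of the theorem follows from the last statement of Lemma \ref{eul}. It remains to translate \eqref{e1}--\eqref{e4} into the notation of the theorem, and to prove assertion (1).

By \eqref{e2}, the functions $\sigma-\sigma_0$, $\tau-\tau_0$ and $S-S_0$ are continuous in time with values in the algebra $\UU^3_0$. Taking exponentials and using Lemma \ref{calc}(iv) for the initial values, we get
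\begin{equation}\label{wts}
h^a\in C_T\UU^3_{-2a}\quad(a\in\RR),\qquad\phi,\ l,\ \theta,\ \theta^\nu\in C_T\UU^3_0.
\end{equation}

\textbf{Step 1: The density.} Let $p\ge\delta-1$, so that $\rho^p\in C_T\UU^3_{-2}$. By \eqref{e2} and \eqref{e3},
\begin{gather*}
\rho^p-\rho_0^p=\rho_0^p\big(e^{p(\sigma-\sigma_0)}-1\big)\in C_T\HH^3_{-1},\qquad(\rho^p)_t=p\rho^p\sigma_t\in C_T\HH^2_{1/2},\\
(\rho^p)_{tt}=p\rho^p(\sigma_{tt}+p\sigma_t^2)\in C_T\HH^0_{1/2}\cap L^2_T\HH^1_{1/2}.
\end{gather*}
Thus $\nabla(\rho^p)_t\in C_TH^1$, $\nabla(\rho^p)_{tt}\in L^2_TL^2$ and $\nabla^3(\rho^p-\rho_0^p)\in C_TL^2$. The first and last of these give
\[
\nabla(\rho^p-\rho_0^p)\in C_TH^2.
\]
This applies to $\rho^p=h,\ h^{3/4},\ h^{3/8}$ and $\phi$. For $\phi\in C_T\UU^3_0$, the index $\frac12$ above improves to $\frac52$, so $\phi_t\in C_TH^2$, $\phi_{tt}\in C_TL^2$ and $\phi-\phi_0\in C_TH^3$. Since $H^2$ embeds in $L^4$, $L^q$, $L^\infty$, $D^1_*$ and $D^{1,3}$, we obtain Definition \ref{def}(1) and \eqref{regrho} from \eqref{hyp1} and \eqref{r}.

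\textbf{Step 2: The velocity and the entropy.} By \eqref{i1}, \eqref{e2} and \eqref{wts}, both $\nabla S$ and $\nabla l=l\nabla S/c_v$ lie in $C_T\HH^2_2$. Let $f\in\HH^k_s$, $i+j\le k$ and $i\le3$. By \eqref{wts},
\[
\nabla^i(h^a\nabla^jf)\in\HH^0_{s+i+j-2a}\subset L^2\qquad\text{if }2a\le s-\tfrac32+i+j,
\]
with the same regularity in time as $f$. The condition reads
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{ll}
2a\le i+j&\text{for }f=u,\ u_t,\ u_{tt},\\
2a\le i+j-\frac12&\text{for }f=S_t,\ S_{tt},\\
2a\le i+j+\frac12&\text{for }f=\nabla S,\ \nabla l.
\end{array}
\]
Every $L^2$ norm of these functions that occurs in Definition \ref{def}(2)--(3), \eqref{regu} or \eqref{regS} satisfies the relevant inequality. The required regularity in time is supplied by \eqref{e1} and \eqref{e4}, and by the first sentence of this step.

The $L^6$ norms in $D^1_*$ are covered by $\HH^1_{1/2}\subset L^6$, applied to $u_{tt}$, $S_t$, $h^{1/4}S_t$ and $S-S_0$. As $S$ is bounded, $l-\bar l\in C_TL^6$ as well. The far field condition in \eqref{data} holds because $\phi$, $u$ and $S-\bar S$ lie in $D^1_*\cap D^3$.

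\textbf{Step 3: The temperature.} By Lemma \ref{init} and \eqref{e2}, we have $\nabla\tau\in C_T\UU^2_2$ and
\[
\nabla\theta=e^{\tau-\tau_0}\big(\theta_0\nabla\Theta_0+\theta_0\nabla(\tau-\tau_0)\big)\in C_T\HH^2_{3/2}.
\]
Hence $\nabla\theta^{\nu+1}\in C_TL^2$, and
\[
\nabla^2\theta^{\nu+1}=(\nu+1)\theta^\nu\big(\theta\nabla^2\tau+(\nu+1)\nabla\theta\otimes\nabla\tau\big)\in L^2_T\HH^2_3\subset L^2_TH^2.
\]
So $\theta^{\nu+1}\in L^2_T(D^1\cap D^4)$, and the solution is regular.

\textbf{Step 4: The conservation laws.} Let $\rho_0\in L^1$. From $\rho\circ X=\rho_0/J$ we get $\int\rho(t)=\int\rho_0$. The functions $u$, $\theta$, $r^2\nabla u$ and $r^2\nabla\tau$ are bounded, and $\theta^\nu\simeq\rho r^2$. Hence each density and each flux in \eqref{cns} is bounded pointwise by $C\rho$, and lies in $L^\infty_TL^1$. Test \eqref{cns} with $\chi_n$ and let $n\to\infty$. The flux terms tend to zero, so $\int\rho u$ and $\int\rho\mathcal{E}$ are constant. This completes the proof of Theorem \ref{main}.\qed

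\appendix
\section{Standard facts}

Here $B_\epsilon$ is a ball in $\RR^3$. The first two lemmas are the usual Sobolev and Moser inequalities and the interior regularity theorem for elliptic systems; see \cite[Chapters 4, 5 and 13]{Tay}.

\begin{lemma}\label{A1}
One has $H^2(B_\epsilon)\subset C(\overline{B_\epsilon})$. For integers $m\ge2$ and $0\le k\le m$,
\[
\|fg\|_{H^k(B_\epsilon)}\le C\|f\|_{H^m(B_\epsilon)}\|g\|_{H^k(B_\epsilon)}.
\]
If $F$ is smooth on a compact interval, and $g$ ranges over a bounded set of $H^3(B_\epsilon)$ with values in that interval, then $F(g)$ ranges over a bounded set of $H^3(B_\epsilon)$.
\end{lemma}

\begin{lemma}\label{A2}
Let $\mathcal{L}$ be $L$ or $\triangle$, and let $k\ge0$. If $g\in L^2(B_\epsilon)$ and $\mathcal{L}g\in H^k(B_\epsilon)$, then $g\in H^{k+2}(B_{\epsilon/2})$ and
\[
\|g\|_{H^{k+2}(B_{\epsilon/2})}\le C\big(\|g\|_{L^2(B_\epsilon)}+\|\mathcal{L}g\|_{H^k(B_\epsilon)}\big).
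\]
\end{lemma}

\begin{lemma}\label{A3}
Let $\mathfrak{a}$ be a closed, densely defined symmetric form on a Hilbert space $\mathsf{H}$, with $\mathfrak{a}(f,f)\ge\|f\|^2$. Let $\Lambda$ be defined by $(\Lambda f,g)=\mathfrak{a}(f,g)$ for all $g\in\Dom(\mathfrak{a})$, on those $f\in\Dom(\mathfrak{a})$ for which such an element $\Lambda f\in\mathsf{H}$ exists. Then $\Lambda\ge1$ is self-adjoint, $\Dom(\Lambda^{1/2})=\Dom(\mathfrak{a})$, and $\|\Lambda^{1/2}f\|^2=\mathfrak{a}(f,f)$.

For $f_0\in\Dom(\Lambda^{1/2})$ and $F\in L^2_T\mathsf{H}$, the problem $f_t+\Lambda f=F$, $f(0)=f_0$, has a unique solution with $f_t,\Lambda f\in L^2_T\mathsf{H}$. It satisfies $\Lambda^{1/2}f\in C_T\mathsf{H}$ and
\[
\|\Lambda^{1/2}f(t)\|^2+\int_0^t\big(\|f_t\|^2+\|\Lambda f\|^2\big)=\|\Lambda^{1/2}f_0\|^2+\int_0^t\|F\|^2.
\]
\end{lemma}

\begin{proof}
The first part is the representation theorem \cite[Chapter VI, \S2]{Kato}. On the spectral subspace of $\Lambda$ for $[1,n]$, the problem is an ordinary differential equation, and the identity follows by expanding $\|f_t+\Lambda f\|^2$. Applied to differences, the identity gives convergence as $n\to\infty$. Uniqueness follows by projecting onto the same subspaces.
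\end{proof}

\end{document}
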